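\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thee}{Theorem}[section]
\newtheorem{coor}[thee]{Corollary}
\newtheorem{leem}[thee]{Lemma}
\newtheorem{prro}[thee]{Proposition}
\theoremstyle{definition}
\newtheorem{exxe}[thee]{Example}
\newtheorem{reem}[thee]{Remark}

\newcommand{\tMax}{t\mbox{-}\mathrm{Max}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.}}

\begin{document}

\title{DIVISORIAL DOMAINS, PULLBACKS\\ AND POLYNOMIAL RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the integral domains $D$ for which the star operations $w$ and $v$
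coincide on $D[X]$. The classification rests on an extension of the
Bass--Matlis theorem: the Nagata ring of an arbitrary local domain is
divisorial if and only if four explicit conditions hold, concerning only the
integral closure and the inverse of the maximal ideal. Up to finite length,
these local domains are finite intersections of one-dimensional Noetherian
domains and pullbacks of valuation domains. This gives a complete solution to a
problem of Gabelli, Houston and Picozza. We also show that, for a
$w$-divisorial domain $D$, the equality $t=v$ on $D[X]$ already forces $w=v$.
As an application, a polynomial ring over a TV-domain need not be a TV-domain,
which settles a problem going back to Houston and Zafrullah (1988).
\end{abstract}

\section{Introduction and preliminary results}

Every star operation on an integral domain lies between the identity $d$ and
the $v$-operation. The domains with $d=v$, called \emph{divisorial}, are
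therefore those with a single star operation. Bass \cite{Ba} and Matlis
\cite{M} proved that a local Noetherian domain $(R,M)$ is divisorial exactly
when it has dimension one and $M^{-1}/R$ is simple. Heinzer \cite{H} proved that
an integrally closed local domain is divisorial exactly when it is a valuation
domain with principal maximal ideal. General criteria are known
\cite{BS,Bz,GHP}, but they impose conditions on the whole lattice of ideals.

Pullbacks supply many further examples. Bastida and Gilmer \cite{BG} studied
divisorial ideals in ``$D+M$'' constructions, and pullbacks of valuation domains
play a central part in Olberding's work on the domains all of whose overrings
are divisorial \cite{O}. Fontana and Park \cite{FP} showed that, in a pullback,
the lift of $v$ is again $v$, whereas the lifts of $d$, $w$ and $t$ can be
strictly larger than $d$, $w$ and $t$. Equalities between these operations are
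thus easily lost. How varied divisorial domains can be was shown recently by
Tran \cite{T}, who answered a question of Heinzer by constructing one whose
integral closure is not a Pr\"ufer domain.

A polynomial ring $D[X]$ is divisorial only when $D$ is a field, so the
conditions to consider there are $t=v$ and $w=v$. The first defines the
\emph{TV-domains} of Houston and Zafrullah \cite{HZ1}. They obtained the ascent
of this property to $D[X]$ for integrally closed $D$, and to our knowledge the
general case has remained open. The second defines the \emph{$w$-divisorial
domains} of El Baghdadi and Gabelli \cite{EG}. The closest earlier work is that
of Gabelli, Houston and Picozza \cite{GHP}. They asked whether $w$-divisoriality
ascends to $D[X]$, and whether the Nagata ring of a local divisorial domain is
divisorial (Questions 3.1 and 3.9). They proved ascent for integrally closed
domains and for Mori domains, and they settled the local question in two of the
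three cases distinguished in \cite{BS}.

In Section 2 we introduce four conditions (G1)--(G4) on a local domain. We
describe the domains satisfying them by means of pullbacks, and we prove that
these domains and their Nagata rings are divisorial. Section 3 contains the
converse and the main result, Theorem \ref{th:global}: \emph{$D[X]$ is
$w$-divisorial if and only if $D$ is weakly Matlis and $D_M$ satisfies
{\rm(G1)--(G4)} for each maximal $t$-ideal $M$; and this happens if and only if
$D$ is $w$-divisorial and $D[X]$ is a TV-domain.} No finiteness hypothesis on
$D$ is made.

We then apply the theorem to the problem of Houston and Zafrullah. Over any
field there is a coherent divisorial domain whose polynomial ring is not a
TV-domain (Example \ref{ex:TV}).

\bigskip

Throughout, the domains under study are not fields, local rings need not be
Noetherian, and fractional ideals are nonzero. Let $D$ be a domain with quotient
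field $K$. We write $D'$ for its integral closure, $(A:B):=\{z\in K\mid
zB\subseteq A\}$, $I^{-1}:=(D:I)$ and $I^v:=(I^{-1})^{-1}$. The ideal $I^t$ is
the union of the $J^v$ with $J\subseteq I$ finitely generated, and
$I^w:=\bigcap\{ID_M\mid M\in\tMax(D)\}$. Thus $d\le w\le t\le v$. The domain
$D$ is \emph{weakly Matlis} if each nonzero element lies in finitely many
maximal $t$-ideals and no two maximal $t$-ideals contain a common nonzero prime.
Length is denoted by $\ell$. For a module $B$ and an ideal or element $I$, we
let $B[I]$ be the submodule killed by $I$. For a local domain $(R,M)$, the
\emph{Nagata ring} is $R(X):=R[X]_{M[X]}$, and $B(X):=B\otimes_RR(X)$. A
polynomial is \emph{primitive} if one of its coefficients is a unit.

We collect the known results that will be used.

\begin{reem}\label{rk:global}
{\bf(a)} $D$ is $w$-divisorial if and only if $D$ is weakly Matlis and $D_M$ is
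divisorial for each $M\in\tMax(D)$ \cite[Theorem 1.5]{EG}.

{\bf(b)} A maximal $t$-ideal of $D[X]$ either contracts to zero, in which case
the localization is a DVR, or equals $M[X]$ with $M\in\tMax(D)$, in which case
the localization is $D_M(X)$ \cite[Proposition 1.1]{HZ2}.

{\bf(c)} If $D[X]$ is $w$-divisorial, so is $D$ \cite[Proposition 3.2]{GHP}. If
$D$ is weakly Matlis and $(D_M)'$ is Pr\"ufer for each $M\in\tMax(D)$, then
$D[X]$ is weakly Matlis (\cite[Theorem 1.5]{FGH} and \cite[Corollary 2.3]{GHP}).
\end{reem}

\begin{reem}\label{rk:local}
Let $(R,M)$ be a local domain with quotient field $K$.

{\bf(a)} $R(X)$ is faithfully flat over $R$ with maximal ideal $M(X)$, so
$B\mapsto B(X)$ preserves lengths. Primitive polynomials are nonzerodivisors on
the module of polynomials with coefficients in any $R$-module. Hence
$J(X)\cap K[X]=J[X]$ for each fractional ideal $J$, and consequently
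$(R(X):J(X))=J^{-1}(X)$.

{\bf(b)} $R'$ is Pr\"ufer if and only if each element of $K$ is a root of a
primitive polynomial over $R$. In this case $R(X)'=R'(X)$ is the Nagata ring of
$R'$. It is a Pr\"ufer domain, its primes are the $P(X)$ with $P$ prime in $R'$,
and the localizations at $P$ and $P(X)$ have the same value group
(\cite[Theorem 1.1]{CF} and \cite[\S33]{G}).

{\bf(c)} Call a module \emph{$M$-torsion} if each of its elements is killed by a
power of $M$. Artinian modules are $M$-torsion. Suppose that
$\ell(R/M^2)<\infty$. Then $\widehat R:=\varprojlim R/M^n$ is a Noetherian local
ring with $\widehat R/M^n\widehat R=R/M^n$ \cite[Chapter III, \S2]{Bo}. An
$M$-torsion module is an $\widehat R$-module, so it is Artinian as soon as its
socle has finite length.

{\bf(d)} In a Noetherian local ring of dimension at most one, the number of
generators of the ideals is bounded \cite[Chapter 3]{S}.
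\end{reem}

The first lemma is the length argument of Bass and Matlis. Given a fractional
ideal $\omega$, put $N^*:=(\omega:N)$ and call $N$ \emph{reflexive} if
$N=N^{**}$. For $\omega=R$ this means divisorial.

\begin{leem}\label{lm:length}
Let $(R,M)$ be a local domain and assume that $(\omega:M)/\omega$ is simple. Let
$A\subseteq B$ be fractional ideals with $\ell(B/A)<\infty$. If $A$ is
reflexive, then $B$ is reflexive and $\ell(A^*/B^*)=\ell(B/A)$.
\end{leem}

\begin{proof}
If $B/A$ is simple, say $B=A+Rb$, then multiplication by $b$ embeds $A^*/B^*$ in
$(\omega:M)/\omega$. Hence $\ell(A^*/B^*)\le\ell(B/A)$ for every pair
$A\subseteq B$ of finite colength. When $A=A^{**}$, this gives
$\ell(B/A)\le\ell(B^{**}/A^{**})\le\ell(A^*/B^*)\le\ell(B/A)$.
\end{proof}

The next lemma is also known (cf.\ \cite{BS,Bz,HN}); we include the short proof.

\begin{leem}\label{lm:dual}
Let $(R,M)$ be a local divisorial domain.
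\begin{enumerate}
\item[\rm(a)] $M^{-1}/R$ is simple. If $(A_i)$ is a chain of fractional ideals
with $A:=\bigcap A_i\neq0$, then $A^{-1}=\bigcup A_i^{-1}$ and
$\bigcap(A_i+B)=A+B$ for each fractional ideal $B$.
\item[\rm(b)] For fractional ideals $A\subseteq B$, the module $B/A$ contains no
infinite direct sum of nonzero submodules.
\item[\rm(c)] Each $R/M^n$ has finite length, and each $M$-torsion submodule of
$K/R$ is Artinian.
\end{enumerate}
\end{leem}

\begin{proof}
(a) The map $I\mapsto I^{-1}$ is an order-reversing involution of the lattice of
fractional ideals, so it exchanges sums and intersections. In particular, the
inverse of $\bigcap(A_i+B)$ is $\bigcup(A_i^{-1}\cap B^{-1})=(A+B)^{-1}$.

(b) Otherwise some subquotient of $B/A$ is an $R/M$-vector space with a basis
$e_1,e_2,\ldots$. Let $U_n$ be the span of the $e_i$ with $i\ge n$, and let $H$
be the hyperplane on which the sum of the coordinates vanishes. Then
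$\bigcap U_n=0$, while each $U_n+H$ is the whole space. This contradicts (a).

(c) Apply (b) to $M^n/M^{n+1}$, and then use (a) and Remark \ref{rk:local} (c).
\end{proof}

\section{Divisorial domains and pullbacks}

We consider the following conditions on a local domain $(R,M)$.

\begin{enumerate}
\item[\bf(G1)] {\sl $R'$ is a Pr\"ufer domain with finitely many maximal ideals,
no two of which contain a common nonzero prime.}
\item[\bf(G2)] {\sl $R'/R$ is an Artinian $R$-module.}
\item[\bf(G3)] {\sl $M^{-1}/R$ is a simple $R$-module.}
\item[\bf(G4)] {\sl If $P$ is a nonzero prime of $R'$ such that $R'/P$ is a DVR,
then $R'/P$ is a finitely generated $R$-module.}
\end{enumerate}

Condition (G1) says that $R'$ is a finite intersection of pairwise independent
valuation domains. Two observations will be used repeatedly. First, (G2) implies
that $R'/MR'$ has finite length over $R$, because its quotient by the image of
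$R$ is Artinian and killed by $M$. Second, let $A\subseteq B$ be domains and
$0\ne x\in A$. Since $(xB\cap A)/xA\subseteq xB/xA\cong B/A$,
\begin{equation}\label{eq:art}
\mbox{if $B/A$ and $B/xB$ are Artinian over $A$, then $A/xA$ is an Artinian ring.}
\end{equation}

We begin with the case of a single valuation domain. Pullbacks like those in
(III) below occur in \cite{O}.

\begin{prro}\label{pr:types}
Let $(T,\fn)$ be a local domain satisfying {\rm(G2)} and {\rm(G4)}, whose
integral closure is a valuation domain $(V,\fm)$. Then one of the following
holds.
\begin{enumerate}
\item[\rm(I)] $\fm$ is not principal, and $T$ is the pullback, along
$V\to V/\fm$, of a subfield of finite index.
\item[\rm(II)] $V$ is a DVR and $T$ is Noetherian.
\item[\rm(III)] $\fm$ is principal and $P:=\bigcap\fm^j\ne0$. With $W:=V_P$, the
domain $T$ is the pullback, along $W\to W/P^n$ for some $n\ge1$, of a
one-dimensional Noetherian ring with total quotient ring $W/P^n$.
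\end{enumerate}
In each case $\ell(N/\fn^jN)<\infty$ for all fractional ideals $N$ and all $j$.
\end{prro}

\begin{proof}
Since $V/\fn V$ has finite length over $T$, the extension $T/\fn\subseteq V/\fm$
is finite and $\fn V$ is a power of $\fm$.

\claim{1} {\sl If $\fm$ is not principal, then {\rm(I)} holds.}

Here $\fm=\fm^2$, so $\fn^jV=\fm$ for all $j\geq1$. It is enough to show that
$\ell(V/T)<\infty$, for then $\fm=\fn^jV\subseteq T$ for large $j$. If not, let
$B\subseteq V/T$ be minimal among the submodules of infinite length. Then
$\fn B=B$, since otherwise $\fn B$ and $B/\fn B$ would both have finite length.
For $y\in T$, either $yB=B$, or $yB$ has finite length and hence is zero by
Nakayama's lemma. Put $\nu(y):=\ell(B[y])$. This is finite exactly when $yB=B$,
and so $\nu(yz)=\nu(y)+\nu(z)$. Moreover $\nu\ge1$ on $\fn$, and
$\nu(x)<\infty$ for some $x\in\fn$.

Fix $j>\nu(x)$. As $x\in\fn^jV$, we can write $x=yv$, where $v\in V$ and $y$ is
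a product of $j$ elements of $\fn$. The module $T[v]/T$ has finite length, so
there is $h$ with $x^hv^i\in T$ for all $i$. From $x^{h+i}=y^i(x^hv^i)$ we get
$(h+i)\nu(x)\ge ij$ for all $i$, a contradiction. This proves the claim.

In case (I), $\fn^jN=\fm N$, and $N/\fm N$ embeds in $NV/\fm N$, which has
dimension at most one over $V/\fm$. So the last assertion holds in this case.

\smallskip
From now on let $\fm$ be principal, and choose $x\in\fn$ with $xV=\fn V$. By
\eqref{eq:art}, $T/xT$ is Artinian. Thus $\fn$ is finitely generated and has a
power in $xT$. If $N$ is a finitely generated fractional ideal, then $NV=zV$
with $z\in N$. The module $N/zT\subseteq zV/zT$ has finite length, whence
$\ell(N/xN)=\ell(T/xT)$. Passing to directed unions, we obtain
\begin{equation}\label{eq:KA}
\ell(N/xN)\le\ell(T/xT)\quad\mbox{for each fractional ideal $N$.}
\end{equation}
This proves the last assertion. If $P:=\bigcap\fm^j$ is zero, then $V$ is a DVR,
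and $T$ is one-dimensional with finitely generated maximal ideal. By Cohen's
theorem, (II) holds.

Assume that $P\ne0$. Then $W:=V_P=V[1/x]=T[1/x]$ has maximal ideal $P$. We put
$P^0:=W$.

\claim{2} {\sl The largest $W$-submodule of $T$ is $P^n$ for some $n\ge1$.}

This submodule is $\fq:=\bigcap x^jT$, the kernel of $T\to\widehat T$. Thus
$W/\fq$ embeds in $\widehat T[1/x]$, and $\dim\widehat T\le1$. Let $\fr$ be a
prime of $\widehat T$ with $x\notin\fr$, and let $p\in P$. Each $p/x^j$ lies in
$V$ and so is integral over $T$. Hence the image of $p$ is divisible by all
powers of the nonunit $x$ in the DVR $(\widehat T/\fr)'$, and is therefore zero.
So $P$ maps into the nilradical of the Noetherian ring $\widehat T[1/x]$, and
$\fq$ contains a power of $P$. Being a proper ideal of the valuation domain $W$,
it is itself a power of $P$.

We take $n$ minimal, so that $P^{n-1}\ne P^n$. If $n\ge2$, then $P$ is a
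principal ideal of $W$.

\claim{3} {\sl Let $N\subseteq W$ be a $T$-submodule with $NW=W$. Then the
largest $W$-submodule of $N$ is $P^j$ for some $0\le j\le n$, and $N/P^j$ is a
Noetherian $T$-module.}

Put $\overline T:=T/(P\cap T)$ and $L:=W/P$, its quotient field. By (G4) the DVR
$V/P$ is finite over $\overline T$. So $\overline T$ is Noetherian and has a
nonzero conductor $\mathfrak c$ in $V/P$. Each proper $\overline T$-submodule
$H$ of $L$ is finitely generated, because $\mathfrak cH\subseteq H$ is a proper
$V/P$-submodule of $L$, and hence $H$ is zero or a fractional ideal.

We have $P^n=P^nN\subseteq N$. For $0\le i<n$, let $H_i$ be the image of
$N\cap P^i$ in $P^i/P^{i+1}\cong L$, and call $H_i$ \emph{full} if it is all of
$P^i/P^{i+1}$. If $n\ge2$, then $P=\pi W$ with $\pi\in T$, and multiplication by
$\pi$ shows that $H_{i+1}$ is full whenever $H_i$ is. Let $j$ be the least index
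with $H_j$ full, or $j:=n$ if there is none. Then $P^j$ is the largest
$W$-submodule of $N$, and $N/P^j$ has a filtration with the Noetherian factors
$H_0,\ldots,H_{j-1}$. This proves the claim.

Taking $N=T$, we see that $T/P^n$ is Noetherian. Inverting its regular element
$x$ gives the Artinian ring $W/P^n$. Thus (III) holds.
\end{proof}

In the terminology of \cite{HHP}, the next result recognizes the $m$-canonical
ideals of these domains.

\begin{prro}\label{pr:canon}
Let $T$ be as in Proposition \ref{pr:types}, and let $\omega$ be a fractional
ideal such that $(\omega:\omega)=T$ and $(\omega:\fn)/\omega$ is simple. Then
$(\omega:(\omega:N))=N$ for each fractional ideal $N$ of $T$.
\end{prro}

\begin{proof}
By Lemma \ref{lm:length}, it suffices to find a reflexive fractional ideal of
finite colength in $N$. Principal fractional ideals are reflexive, and this
settles case (II).

Let $(U,Q)$ be a valuation overring of $T$ such that $(\omega:U)=zQ$ for some
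$z\neq 0$. Then each fractional ideal $I$ of $U$ is reflexive. Indeed,
$I^*=(zQ:I)$, so $I^{**}=(Q:(Q:I))$. If $u\notin I$, then $u^{-1}\in(Q:I)$, and
hence $u\notin I^{**}$.

In case (I), choose $z\in(\omega:\fm)\setminus\omega$. Then $(\omega:V)$ is a
$V$-module containing $z\fm$ but not $z$, so it equals $z\fm$. Hence $\fm N$ is
reflexive, and it has finite colength in $N$.

In case (III) we keep the notation of the previous proof. If $NW$ is not
principal, then $PNW=NW$, so $NW=P^nN\subseteq N$ and $N$ is a $W$-module. Since
$(\omega:\omega)\ne W$, it follows that $\omega W$ is principal, and we may
assume that $\omega W=W$. Then $P^n=P^n\omega\subseteq\omega$. Conversely, the
$W$-module $(\omega:W)$ lies in $(\omega:\omega)=T$, hence in $P^n$. Thus
$(\omega:W)=P^n$, which is isomorphic to $P$. So all fractional ideals of $W$
are reflexive.

It remains to treat the case where $NW$ is principal, say $NW=W$. Then
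$N\subseteq N^{**}\subseteq W$. By Claim 3 above,
\[
N=F+P^j,\qquad N^{**}=F_1+P^i,
\]
with $F,F_1$ finitely generated and $i\le j\le n$. Choose $h$ with
$x^hF\subseteq T$. Then $x^h(\omega\cap P^{n-j})\subseteq N^*$, and so the
$W$-module $P^i(\omega\cap P^{n-j})$ lies in $\omega$, hence in $P^n$. As
$\omega[1/x]=W$, this module is $P^{i+n-j}$. The minimality of $n$ gives $i=j$.
Therefore $x^sN^{**}\subseteq N$ for large $s$. This fractional ideal is
reflexive, and it has finite colength in $N$ by \eqref{eq:KA}.
\end{proof}

\begin{thee}\label{th:BM}
A local domain $(R,M)$ satisfying {\rm(G1)--(G4)} is divisorial. Moreover, $R$
has finite colength in an overring $T_1\cap\cdots\cap T_r$, where $T_iT_j=K$ for
$i\ne j$ and each $T_i$ is of one of the types {\rm(I)--(III)}.
\end{thee}

\begin{proof}
Let $N_1,\ldots,N_r$ be the maximal ideals of $R'$. Choose a ring
$R\subseteq T\subseteq R'$, finite over $R$, in which the ideals
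$\fn_i:=N_i\cap T$ are distinct. By (G2), $\ell_R(T/R)<\infty$. Put
$T_i:=T_{\fn_i}$.

The integral closure of $T_i$ is the valuation domain $V_i:=R'_{N_i}$, and
$V_i/T_i$ is Artinian. If $P$ is a nonzero prime of $V_i$, then
$V_i/P=R'/(P\cap R')$ by (G1), so $T_i$ satisfies (G4). Hence Proposition
\ref{pr:types} applies to $T_i$. By (G1) and going-up, no nonzero prime of $T$
lies in two of the $\fn_i$, that is, $T_iT_j=K$ for $i\ne j$. This proves the
second assertion.

For fractional ideals $A,B$ of $T$ we have $(A:B)=\bigcap_j(AT_j:BT_j)$. On
localizing at $\fn_i$, the terms with $j\ne i$ become $K$. Thus
\begin{equation}\label{eq:colon}
(A:B)T_i=(AT_i:BT_i).
\end{equation}

\claim{1} {\sl Each fractional ideal of $T$ is a divisorial fractional ideal of
$R$.}

Put $\omega:=(R:T)$, so that $(\omega:A)=(R:A)$ for each fractional ideal $A$ of
$T$. By (G3), $M$ is divisorial. Lemma \ref{lm:length}, applied to $R$, shows
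that $T$ and the $\fn_i$ are divisorial and that
\[
\ell_R\big((\omega:\fn_i)/\omega\big)=\ell_R(T/\fn_i).
\]
Hence $(\omega:\omega)=T$, and $(\omega:\fn_i)/\omega$ is a simple $T$-module.
By \eqref{eq:colon}, $\omega T_i$ satisfies the hypotheses of Proposition
\ref{pr:canon}. Using \eqref{eq:colon} again, we get
$A^v=(\omega:(\omega:A))=A$.

\claim{2} {\sl Each fractional ideal $N$ of $R$ is divisorial.}

Let $J$ be the Jacobson radical of $T$. A power of $J$ lies in $MT$, and a power
of $MT$ lies in $R$. So $J^s\subseteq R$ for some $s$, and $J^sN\subseteq N$.
The module $NT/J^sN$ has finite length over each $T_i$ after localization, by
Proposition \ref{pr:types}. Hence it has finite length over $T$, and so over
$R$. Now apply Claim 1 and Lemma \ref{lm:length}.
\end{proof}

We turn to a partial converse, which shows where (G1) and (G4) come from.

\begin{prro}\label{pr:conv}
Let $(R,M)$ be a local divisorial domain. If $R'$ is Pr\"ufer and $R'/R$ is
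Artinian, then $R$ satisfies {\rm(G1)--(G4)}.
\end{prro}

\begin{proof}
Condition (G3) is part of Lemma \ref{lm:dual}. Since $R'/MR'$ has finite length,
$R'$ is semilocal.

Suppose that two maximal ideals of $R'$ contain a common nonzero prime. Then
some ring $R\subseteq T\subseteq R'$, finite over $R$, has a nonzero prime $\fp$
contained in distinct maximal ideals $\fn_1,\fn_2$. We argue as in \cite{H,HHP}.
By Lemma \ref{lm:dual} (a) and Zorn's lemma, there is an ideal $\fa$ of $T$ that
is minimal subject to $\fp\subseteq\fa\subseteq\fn_2$ and $\fa+\fn_1=T$. For
$a\in\fa\setminus\fn_1$, minimality gives $\fa=a^2T+\fp$. Thus $a(1-at)\in\fp$
for some $t\in T$, so $1-at\in\fp\subseteq\fn_2$. This is impossible, since
$a\in\fn_2$. So (G1) holds.

Let $P$ be a nonzero prime of $R'$ such that $O:=R'/P$ is a DVR. Put
$\fp:=P\cap R$ and $A:=R/\fp$, and choose $x\in M\setminus\fp$. By
\eqref{eq:art}, $A/xA$ is Artinian. Hence $(\fp+xR)^{-1}$ is finitely generated,
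by Lemma \ref{lm:length}. The preimages $\fa_j\subseteq R$ of the ideals $x^jO$
have intersection $\fp\ne0$, so $(\fp+xR)^{-1}\subseteq\bigcup\fa_j^{-1}$.
Therefore $\fa_j\subseteq\fp+xR$ for some $j$, that is,
$x^jO\cap A\subseteq xA$.

Let $z\in x^jO$. By (G2), $x^hz\in A$ for some $h\ge0$. If $h\ge1$, the last
inclusion gives $x^{h-1}z\in A$. Thus $x^jO\subseteq A$, and
$O/A\subseteq x^{-j}A/A$ has finite length. This proves (G4).
\end{proof}

\begin{prro}\label{pr:nagata}
If $R$ satisfies {\rm(G1)--(G4)}, then so does $R(X)$.
\end{prro}

\begin{proof}
Conditions (G1) and (G4) follow from Remark \ref{rk:local} (b), since
$R'(X)/P(X)=(R'/P)(X)$ is a DVR only if $R'/P$ is. Condition (G3) follows from
Remark \ref{rk:local} (a). By Theorem \ref{th:BM} and Lemma \ref{lm:dual},
$R/M^2$ has finite length, and hence so has $R(X)/M(X)^2$. The module
$R(X)'/R(X)=(R'/R)(X)$ is $M(X)$-torsion, and its socle has length at most one
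by (G3). It is Artinian by Remark \ref{rk:local} (c).
\end{proof}

\section{Transfer to polynomial rings}

Our aim in this section is to show that the conditions of Section 2 are
necessary. Let $(R,M)$ be a local domain and put $E:=K/R$, so that
$E(X)=K\!\cdot\!R(X)/R(X)$. By an \emph{annihilator} we mean the annihilator in
$R(X)$ of a subset of $E(X)$. The TV property will be used only through the
following condition, which is modelled on Chevalley's lemma.

\begin{enumerate}
\item[\bf(C)] {\sl If $\fa_0\supseteq\fa_1\supseteq\cdots$ are annihilators and
$\fa:=\bigcap\fa_n\ne0$, then each element of $E(X)$ killed by $\fa$ is killed
by some $\fa_n$.}
\end{enumerate}

\begin{leem}\label{lm:C}
Condition {\rm(C)} holds for $R$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $R(X)$ is a TV-domain;
\item[\rm(b)] $R=D_Q$, where $D$ is weakly Matlis, $Q\in\tMax(D)$ and $D[X]$ is
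a TV-domain.
\end{enumerate}
\end{leem}

\begin{proof}
In a TV-domain, let $(\fb_n)$ be a descending chain of divisorial ideals with
intersection $\fb\ne0$. Then $\bigcup\fb_n^{-1}$ is a fractional $t$-ideal, hence
divisorial, and its inverse is $\fb$. So $\fb^{-1}=\bigcup\fb_n^{-1}$. This
proves (a), because nonzero annihilators are divisorial.

For (b), let $D^\sharp$ be the intersection of the $D_N$ with
$N\in\tMax(D)\setminus\{Q\}$ (or $K$, if there is no such $N$). Then
$D=R\cap D^\sharp$. An element $z\in K$ lies outside only finitely many $D_N$,
and $D_QD_N=K$ for $N\ne Q$. So $sz\in D^\sharp$ for some $s\in D\setminus Q$.
Hence each element of $E(X)$ is a unit multiple of the class of some
$h\in D^\sharp[X]$. For such an $h$ and for $g\in D[X]$, we have $gh\in R(X)$ if
and only if $gh\in D[X]$.

It follows that the ideals $\fb_n:=\fa_n\cap D[X]$ are divisorial. Their
intersection $\fb=\fa\cap D[X]$ is nonzero. If $\fa$ kills the class of $h$,
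then $h\in\fb^{-1}$, so $h\in\fb_n^{-1}$ for some $n$. Thus $\fa_n=\fb_nR(X)$
kills the class of $h$.
\end{proof}

The next proposition adapts a principle of \'Anh, Herbera and Menini \cite{AHM}:
if a module $B\oplus B$ satisfies the identity of Lemma \ref{lm:dual} (a), then
$B$ is linearly compact. Over $R(X)$, linear compactness is obstructed by series
with large gaps. A result in the same spirit for self-injective rings is in
\cite{HP}.

\begin{prro}\label{pr:trace}
Let $(R,M)$ be a local divisorial domain satisfying {\rm(C)}. Then $II^{-1}$
contains a power of $M$ for each two-generated fractional ideal $I$.
\end{prro}

\begin{proof}
We may assume that $I=aR+bR$ with $a,b\in R\setminus\{0\}$. Then
\[
J:=II^{-1}=\big(R\cap\tfrac abR\big)+\big(R\cap\tfrac baR\big).
\]

\claim{1} {\sl For all $e,e'\in E[J](X)$ there is $y\in E(X)$ with $ay=e$ and
$by=e'$.}

We have $(R+\frac abR)^{-1}=R\cap\frac baR\subseteq J$, so
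$J^{-1}\subseteq R+\frac abR$. Thus each element of $E[J]=J^{-1}/R$ has the form
$ay$, where $y$ is the class of some $r/b$ with $r\in R$; in particular $by=0$.
The claim follows by symmetry and linearity.

\smallskip
It suffices to show that $R/J$ is Artinian. If it is not, choose ideals
$R=J_0\supsetneq J_1\supsetneq\cdots$ containing $J$ and elements
$c_n\in J_n\setminus J_{n+1}$. Put
\[
s_n:=\sum_{i<n}c_iX^{i^2},\qquad N_n:=(a+s_nb)R(X)+bJ_n(X).
\]
The ideals $N_n$ form a descending chain. Let $\fa_n$ be the annihilator of
$E(X)[N_n]$, and put $\fa:=\bigcap\fa_n$. Then $\fa_n\supseteq N_n$, so
$\fa\supseteq bJ\ne0$. For each nonzero ideal $H$ of $R$, the annihilator of
$E[H]$ is $H^v(X)=H(X)$. In particular, $N_n\subseteq I(X)$ gives
$\fa_n\subseteq I(X)$.

\claim{2} {\sl If $\alpha,\beta\in R(X)$ and $\alpha a+\beta b\in\fa_n$, then
$\beta-\alpha s_n\in J_n(X)$.}

Let $e\in E[J_n]$. By Claim 1 there is $y$ with $ay=-s_ne$ and $by=e$. Then
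$N_ny=0$, and so $0=(\alpha a+\beta b)y=(\beta-\alpha s_n)e$. Thus
$\beta-\alpha s_n$ kills $E[J_n]$.

\claim{3} {\sl If $\alpha a+\beta b\in\fa$, then $\alpha\in M(X)$.}

Otherwise $\beta/\alpha=f/g$ with $f,g\in R[X]$ and $g$ primitive. By Claim 2,
$f-gs_n\in J_n[X]$ for all $n$. For large $m$ we have $\deg(f-gs_m)<m^2$, while
\[
(f-gs_m)-c_mX^{m^2}g=f-gs_{m+1}\in J_{m+1}[X].
\]
Hence $c_mg\in J_{m+1}[X]$, and so $c_m\in J_{m+1}$, a contradiction.

\smallskip
Finally, take $0\ne u\in E[M]\subseteq E[J]$, and choose $y$ with $ay=u$ and
$by=0$. By Claim 3, $\fa y=0$. On the other hand, $a+s_nb\in\fa_n$ and
$(a+s_nb)y=u\ne0$ for all $n$. This contradicts (C).
\end{proof}

By Lemma \ref{lm:dual} (c), the completion $\widehat R$ of a local divisorial
domain is Noetherian. We bound its dimension by using a polynomial that splits
only after completion.

\begin{prro}\label{pr:dim}
Let $(R,M)$ be a local divisorial domain satisfying {\rm(C)}. Then
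$\dim\widehat R\le1$.
\end{prro}

\begin{proof}
Let $S$ be the completion of $R(X)$. Since $R(X)/M^n(X)=(R/M^n)(X)$, the ring
$S$ is also the completion of the Noetherian local ring $\widehat R(X)$.

\claim{1} {\sl Let $\fQ$ be an ideal of $S$ whose preimage $\fa$ in $R(X)$ is
nonzero. Then $\fQ=\fa S$.}

Let $\fb$ be an ideal of $R(X)$ containing some $M^n(X)$. By Remark
\ref{rk:local} (a) and Lemma \ref{lm:length}, $\fb$ is divisorial. Hence it is
the annihilator of the finite length submodule $\fb^{-1}/R(X)$ of $E(X)$.

In particular, the preimages $\fa_n$ of the ideals $\fQ+M^nS$ are annihilators.
Their intersection is $\fa$, by Krull's intersection theorem. Fix $j$, and apply
(C) to finitely many generators of $\fb^{-1}/R(X)$, where $\fb:=\fa+M^j(X)$. We
find $n$ with $\fa_n\subseteq\fb$. Then
$\fQ\subseteq\fa_nS\subseteq\fa S+M^jS$. As $j$ is arbitrary, $\fQ=\fa S$.

\smallskip
Suppose that $\dim\widehat R\ge2$. Choose a prime $\fp$ such that
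$B:=\widehat R/\fp$ has dimension two, and choose $x,y\in M$ whose images form a
system of parameters of $B$. They also form a system of parameters of $S/\fp S$,
the completion of $B(X)$. By Hensel's lemma, there is $z\in MS$ with
$z^2+z+xX=0$. Then
\[
f:=y^2+xy+x^3X=(y-xz)(y+x+xz).
\]
Choose nonmaximal primes $\fQ_1,\fQ_2$ of $S$ containing $\fp S$, with
$y-xz\in\fQ_1$ and $y+x+xz\in\fQ_2$. Neither of them contains $x$, since it
would then contain $y$ as well. The two factors of $f$ differ by $x(1+2z)$, and
$1+2z$ is a unit. Hence $\fQ_1\ne\fQ_2$.

\claim{2} {\sl $\fQ_1$ and $\fQ_2$ have the same preimage in $R(X)$.}

Let $\fr_i$ be the contraction of $\fQ_i/\fp S$ to the two-dimensional local
domain $B(X)$. It contains $f$ but not $x$, so it has height one. If
$\fr_i\cap B\ne0$, then $\fr_i=(\fr_i\cap B)B(X)$, and so $\fr_i$ contains the
coefficient $x^3$ of $f$, which is impossible. Thus $\fr_i\cap B=0$. Since $f$
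has degree one, only one prime of $B[X]$ contains $f$ and contracts to zero.
Therefore $\fr_1=\fr_2$, and the claim follows.

\smallskip
The common preimage contains $f\ne0$. So $\fQ_1=\fQ_2$ by Claim 1, a
contradiction.
\end{proof}

\begin{prro}\label{pr:prufer}
Let $(R,M)$ be a local divisorial domain satisfying {\rm(C)}. Then $R'/R$ is
Artinian and $R'$ is a Pr\"ufer domain.
\end{prro}

\begin{proof}
For $0\neq t\in K$, put $I:=R+Rt$ and $J:=II^{-1}$. By Proposition
\ref{pr:trace}, $J$ contains a power of $M$. If $t\in R'$, then
$tI^m\subseteq I^m$ for large $m$, and so $tJ^m\subseteq J^m\subseteq R$. Thus
$R'/R$ is $M$-torsion, and it is Artinian by Lemma \ref{lm:dual} (c).

Suppose that $R'$ is not Pr\"ufer. By Remark \ref{rk:local} (b), we can choose
$t$ to be a root of no primitive polynomial. Let $h_1,h_2,\ldots\in R[X]$ be
monic polynomials whose reductions modulo $M$ are distinct and irreducible. Put
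$A_i:=R\cap h_i(t)R$.

\claim{1} {\sl For $i\ne j$, the ideal $A_i+A_j$ contains a power of $M$.}

Let $d:=\deg h_i$ and $e:=\deg h_j$. The resultant of $h_i$ and $h_j$ is a unit,
so
\[
I^{d+e-1}=h_i(t)I^{e-1}+h_j(t)I^{d-1}.
\]
Since $h_i(t)\in I^d$ and $I^{-1}\subseteq R$, we have
$h_i(t)(I^{-1})^d\subseteq A_i$, and likewise $h_j(t)(I^{-1})^e\subseteq A_j$.
Multiplying the displayed equality by $(I^{-1})^{d+e-1}$ gives
$J^{d+e-1}\subseteq A_i+A_j$.

\claim{2} {\sl Some $A_i$ contains a power of $M$.}

By Proposition \ref{pr:dim}, there is $0\ne x\in M$ with
$\ell(\widehat R/x\widehat R)<\infty$. So the chain of ideals $xR+M^n$ becomes
stationary, say at $H:=xR+M^s$. Put $B_i:=(A_i+xR)\cap H$. For $i\ge2$, the ideal
$B_i+\bigcap_{j<i}B_j$ contains $x$ and $H\big(A_i+\prod_{j<i}A_j\big)$. By Claim
1 it contains a power of $M$, and hence it equals $H$. Taking inverses, we see
that the sum of the submodules $B_i^{-1}/H^{-1}$ of $x^{-1}R/H^{-1}$ is direct.
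By Lemma \ref{lm:dual} (b), $B_i=H$ for almost all $i$. For these $i$ we have
$M^s\subseteq A_i+xR$, so the image of $M$ in $R/A_i$ is finitely generated.

The ring $\widehat R$ has finitely many nonmaximal primes, and by Claim 1 each
of them contains the image of at most one $A_i$. So
$\ell(\widehat R/A_i\widehat R)<\infty$ for almost all $i$, and then the chain
$A_i+M^n$ becomes stationary. For an index $i$ with both properties, Nakayama's
lemma gives $M^n\subseteq A_i$ for some $n$.

\smallskip
Fix such $i$ and $n$, and put $\tau:=1/h_i(t)$, so that $M^n\tau\subseteq R$.
The powers of the reduction of $h_i$ are linearly independent over $R/M$. Hence
$\tau$, like $t$, is a root of no primitive polynomial. Consequently, for
$F_m:=R+R\tau+\cdots+R\tau^m$, the vector space $F_m/(MF_m+R)$ has dimension
$m$. Put $\fb_m:=(MF_m+R)^{-1}$. Then
\[
M^{nm}\subseteq F_m^{-1}\subseteq\fb_m\subseteq R,
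\]
and $\fb_m/F_m^{-1}$ has length $m$ and is killed by $M$. So the ideal
$\fb_m\widehat R$ needs at least $m$ generators. Since $m$ is arbitrary and
$\dim\widehat R\le1$, this contradicts Remark \ref{rk:local} (d).
\end{proof}

We can now prove the local and global classifications.

\begin{thee}\label{th:local}
The following statements are equivalent for a local domain $R$.
\begin{enumerate}
\item[\rm(i)] $R(X)$ is divisorial.
\item[\rm(ii)] $R$ is divisorial and $R(X)$ is a TV-domain.
\item[\rm(iii)] $R$ is divisorial, $R'$ is Pr\"ufer and $R'/R$ is Artinian.
\item[\rm(iv)] $R$ satisfies {\rm(G1)--(G4)}.
\end{enumerate}
\end{thee}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $I^v(X)=I(X)^v$ and $R(X)$ is faithfully flat
over $R$. (ii)$\Rightarrow$(iii) follows from Lemma \ref{lm:C} (a) and
Proposition \ref{pr:prufer}. (iii)$\Rightarrow$(iv) is Proposition
\ref{pr:conv}. (iv)$\Rightarrow$(i) follows from Proposition \ref{pr:nagata} and
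Theorem \ref{th:BM}.
\end{proof}

\begin{thee}\label{th:global}
The following statements are equivalent for an integral domain $D$.
\begin{enumerate}
\item[\rm(i)] $D[X]$ is $w$-divisorial.
\item[\rm(ii)] $D$ is $w$-divisorial and $D[X]$ is a TV-domain.
\item[\rm(iii)] $D$ is $w$-divisorial and, for each $M\in\tMax(D)$, the domain
$(D_M)'$ is Pr\"ufer and the $D_M$-module $(D_M)'/D_M$ is Artinian.
\item[\rm(iv)] $D$ is weakly Matlis and $D_M$ satisfies {\rm(G1)--(G4)} for each
$M\in\tMax(D)$.
\item[\rm(v)] $D[X_1,\ldots,X_n]$ is $w$-divisorial for all $n\ge0$.
\end{enumerate}
\end{thee}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Remark \ref{rk:global} (c) and $w\le t\le v$.

(ii)$\Rightarrow$(iii) By Remark \ref{rk:global} (a), $D$ is weakly Matlis and
each $D_M$ is divisorial. Apply Lemma \ref{lm:C} (b) and Proposition
\ref{pr:prufer}.

(iii)$\Rightarrow$(iv) follows from Remark \ref{rk:global} (a) and Proposition
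\ref{pr:conv}.

(iv)$\Rightarrow$(v) A domain satisfying (iv) is $w$-divisorial, by Theorem
\ref{th:BM} and Remark \ref{rk:global} (a). So it suffices to show that (iv)
passes from $D$ to $D[X]$. The domain $D[X]$ is weakly Matlis by Remark
\ref{rk:global} (c). Its localizations at maximal $t$-ideals are DVRs or rings
$D_M(X)$, by Remark \ref{rk:global} (b). The former clearly satisfy (G1)--(G4),
and the latter do so by Proposition \ref{pr:nagata}.

(v)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{reem}
{\bf(a)} For a one-dimensional Noetherian local domain, (G1), (G2) and (G4) hold
automatically, and (G3) is the criterion of Bass and Matlis. For an integrally
closed local domain, (G1)--(G4) describe the valuation domains with principal
maximal ideal, as in Heinzer's theorem. The two ascent theorems of \cite{GHP}
correspond to these two cases.

{\bf(b)} In a divisorial domain all maximal ideals are $t$-ideals. Hence, if $D$
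is divisorial and $D[X]$ is a TV-domain, then $D'$ is Pr\"ufer. Heinzer's
question therefore has a positive answer for these domains, and the polynomial
ring over the domain of \cite{T} is not a TV-domain.

{\bf(c)} Theorem \ref{th:global} decides whether $D[X]$ is a TV-domain for every
$w$-divisorial $D$. We do not have a criterion for TV-domains on which $w\ne t$.
\end{reem}

For the classical pullbacks of a valuation domain, the classification takes the
following form.

\begin{coor}\label{cr:pull}
Let $(V,\fm)$ be a valuation domain, let $\varphi:V\to k:=V/\fm$ be the
projection, and let $D\subsetneq k$ be a local subring, possibly a field. Put
$R:=\varphi^{-1}(D)$. Then $R(X)$ is divisorial if and only if one of the
following holds:
\begin{enumerate}
\item[\rm(a)] $D$ is a field and $[k:D]=2$;
\item[\rm(b)] $D$ has quotient field $k$, the domain $D(X)$ is divisorial, $D'$
is a valuation domain, and $D'$ is finite over $D$ in case $D'$ is a DVR.
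\end{enumerate}
\end{coor}

\begin{proof}
We use Theorem \ref{th:local}. The ring $R'$ is the preimage of the integral
closure of $D$ in $k$. If $D$ is a field, then $(R:\fm)=V$, so (G3) means that
$[k:D]=2$; the other conditions then hold.

Suppose that $D$ is not a field. By Remark \ref{rk:local} (b), (G1) forces $k$
to be algebraic over $D$. Then (G2) forces $k$ to be the quotient field of $D$,
since otherwise $R'/R$ is not a torsion $D$-module. Assume this, and let $M_D$
be the maximal ideal of $D$. We have $R'/R\cong D'/D$ and
$M^{-1}/R\cong(D:M_D)/D$, where $M=\varphi^{-1}(M_D)$. The nonzero prime $\fm$
is comparable with all primes of $R'$, and $R'/\fm=D'$. So (G1) holds for $R$
exactly when $D'$ is a valuation domain. Finally, (G4) for $R$ amounts to (G4)
for $D$ together with the last condition in (b).
\end{proof}

In particular, (G4) does not follow from the other conditions. It is enough to
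take for $D$ a one-dimensional local Gorenstein domain whose integral closure is
a DVR that is not finite over $D$ \cite[Appendix A1, Example 3]{N}.

We conclude with the application to TV-domains.

\begin{exxe}\label{ex:TV}
{\sl There are local divisorial domains $R$ such that $R[X]$ is not a TV-domain.
One can take $R$ to be one-dimensional, with $R'$ a valuation domain finite over
$R$. One can also take $R$ to be coherent and to contain any given field.}

Let $(V,\fm)$ be a maximal valuation domain with quotient field $F$, and let
$c\in V$ be a nonsquare. Put $K:=F(\theta)$ with $\theta^2=c$. Let $0\ne t\in V$
be such that $V/t\fm$ is not Artinian, and set
\[
R:=V+t\fm\,\theta .
\]
This is a local domain with quotient field $K$. It is the pullback of $V/t\fm$
along $V[\theta]\to V[\theta]/t\fm V[\theta]$.

\claim{1} {\sl $R$ is divisorial.}

Define $\pi:K\to F$ by $\pi(a+b\theta):=b$. For $y=a+b\theta$ we have
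$\pi(yR)=bV+at\fm$. So $y\in R$ if and only if $\pi(yR)\subseteq t\fm$. Hence
\[
N^{-1}=\{y\in K\mid\pi(yN)\subseteq t\fm\}
\]
for each fractional ideal $N$ of $R$. A torsion-free module of finite rank over
a maximal valuation domain is a direct sum of modules of rank one \cite{K}. Thus
$N=I_1e_1\oplus I_2e_2$, where $I_1,I_2$ are fractional ideals of $V$ and
$e_1,e_2$ is an $F$-basis of $K$. Let $e_1',e_2'$ be the dual basis for the
nondegenerate form $(y,z)\mapsto\pi(yz)$. Then
$N^{-1}=(t\fm:_FI_1)e_1'\oplus(t\fm:_FI_2)e_2'$. As in the proof of Proposition
\ref{pr:canon}, $(t\fm:_F(t\fm:_FI_j))=I_j$. Therefore $N^v=N$.

\claim{2} {\sl $R[X]$ is not a TV-domain.}

The module $R'/R$ contains $V[\theta]/R\cong V/t\fm$, on which $t\fm\theta$ acts
as zero. So $R'/R$ is not Artinian, and Theorem \ref{th:global} applies.

\smallskip
For the first example, let $V$ be the ring of Hahn series
$\sum a_\gamma t^\gamma$ with real coefficients and exponents in
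$\mathbb Q_{\ge0}$, and let $c=-1$. Then $R'=V[\theta]$ is the corresponding
valuation domain with complex coefficients, and
\[
R=\Big\{\sum a_\gamma t^\gamma\in R'\ \Big|\ a_\gamma\in\mathbb R
\mbox{ for all }\gamma\le1\Big\}.
\]
For the second, let $k$ be any field, $V:=k[\![s]\!]+t\,k(\!(s)\!)[\![t]\!]$ and
$c:=t$. Here $\fm=sV$, so $R=V[st\theta]$ is free of rank two over the valuation
domain $V$, and hence is coherent.

Since divisorial domains are TV-domains, both examples give a negative solution
to the ascent problem of \cite{HZ1}.
\end{exxe}

\end{document}
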